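\documentclass[11pt,reqno]{amsart}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rk}{rk}
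\DeclareMathOperator{\sign}{sign}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Simple abelian cycles in the Johnson kernel]{A short proof of the structure theorem for simple abelian cycles in the Johnson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dehn twists about $2g-3$ disjoint separating curves on a closed genus $g$ surface determine a class in the top homology group of the Johnson kernel $\K_g$. Spiridonov described the module generated by these classes and found a presentation and a basis for it. We give a short proof of his results. The complex of relative cycles, on which the original argument rests, is replaced by an induction that compares the capping exact sequence with the Birman exact sequence. A second induction along the Birman sequence gives the presentation and the basis.
\end{abstract}

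\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g$, and let $\Mod(\Sigma_g)$ be its mapping class group. The \emph{Torelli group} $\I_g$ consists of the mapping classes acting trivially on $\HH=\HH_1(\Sigma_g)$. (Homology is integral unless coefficients are shown.) The left Dehn twists $T_\gamma$ about separating curves $\gamma$ generate the \emph{Johnson kernel} $\K_g\subseteq\I_g$. It is normal in $\Mod(\Sigma_g)$, so the group $\G_g=\Mod(\Sigma_g)/\K_g$ acts on $\HH_*(\K_g)$. We assume throughout that $g\geq3$.

Bestvina, Bux and Margalit \cite{BBM} showed that $\K_g$ has cohomological dimension $2g-3$. Gaifullin \cite{Gai} found infinitely many independent abelian cycles in $\HH_{2g-3}(\K_g)$, and Spiridonov \cite{Sp} determined all relations between the cycles of this kind. Our purpose is to prove Spiridonov's results in a simpler way. We begin by stating them.

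Pairwise commuting elements $h_1,\dots,h_n$ of a group $G$ define a homomorphism $\Z^n\to G$. The image of the standard generator of $\HH_n(\Z^n)$ is the \emph{abelian cycle} $\A(h_1,\dots,h_n)\in\HH_n(G)$. A \emph{multicurve} is a union of disjoint, pairwise nonisotopic, essential simple closed curves, usually taken up to isotopy.

\begin{definition}
An \emph{S-multicurve} is a multicurve $M=\gamma_1\cup\dots\cup\gamma_{2g-3}$ on $\Sigma_g$ whose components are separating and ordered. The class $\A(M)=\A(T_{\gamma_1},\dots,T_{\gamma_{2g-3}})\in\HH_{2g-3}(\K_g)$ is called a \emph{simple abelian cycle}. These classes generate a submodule $\A_g\subseteq\HH_{2g-3}(\K_g)$.
\end{definition}

By a \emph{handle system} we mean the unordered multicurve bounding $g$ disjoint one-holed tori in $\Sigma_g$. An S-multicurve cuts $\Sigma_g$ into $2g-2$ pieces of negative Euler characteristic and total genus $g$. These must be $g$ one-holed tori and $g-2$ pairs of pants, so every S-multicurve contains a handle system.

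Fix a handle system $N=\delta_1\cup\dots\cup\delta_g$ with tori $X_1,\dots,X_g$. Let $\cP_g\subseteq\A_g$ be generated by the classes $\A(M)$ with $M\supseteq N$, and let $\cH_g$ be the image of $\Stab_{\Mod(\Sigma_g)}(N)$ in $\G_g$. Then $\cP_g$ is an $\cH_g$-module. We will see in Section \ref{ss:stab} that the action on $\HH=\bigoplus_i\HH_1(X_i)$ identifies $\cH_g$ with the subgroup $\SL(2,\Z)^{\times g}\rtimes S_g$ of $\Symp(2g,\Z)$.

\begin{theorem}[Spiridonov]\label{main1}
The $\G_g$-module $\A_g$ is isomorphic to $\Ind^{\G_g}_{\SL(2,\Z)^{\times g}\rtimes S_g}\cP_g$.
\end{theorem}

The group $\cP_g$ is described in terms of trees. For $m\geq3$, let $\mathbf T_m$ be the set of isomorphism classes of trees with leaves labelled $1,\dots,m$ and all other vertices of degree $3$. Such a tree has $m-3$ \emph{inner} edges, that is, edges containing no leaf. It is \emph{ordered} if these edges are numbered. An S-multicurve
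\begin{equation}\label{Delta}
\Delta=\delta_1\cup\dots\cup\delta_g\cup\xi_1\cup\dots\cup\xi_{g-3}
\end{equation}
has an ordered \emph{dual tree} $\T\in\mathbf T_g$, with a vertex for each complementary piece and an edge for each curve. The leaf $X_i$ has label $i$, and the edge $\xi_j$ has number $j$. Every ordered tree arises in this way. We will see that $\A(\Delta)$ depends only on $\T$, and we denote it by $\A_\T$. Reordering $\T$ multiplies $\A_\T$ by the sign of the permutation.

\begin{definition}
Take a tree with $m$ labelled leaves, one vertex of degree $4$, and all other vertices of degree $3$. There are three ways to split the vertex of degree $4$ into two vertices of degree $3$ joined by a new edge. The resulting trees form a \emph{cyclic triple}. They are always ordered so that every old inner edge has the same number in all three.
\end{definition}

\begin{theorem}[Spiridonov]\label{main2}
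The classes $\A_\T$, $\T\in\mathbf T_g$, generate $\cP_g$. With the sign convention above, the relations
\[
\A_{\T_1}+\A_{\T_2}+\A_{\T_3}=0,\qquad\{\T_1,\T_2,\T_3\}\text{ a cyclic triple},
\]
form a complete set of relations between them.
\end{theorem}

Regard the leaf with the largest label as the root of a tree.

\begin{definition}
A vertex of degree $3$ is \emph{balanced} if its two descendant leaves with the smallest labels lie in different branches below it. A tree is \emph{balanced} if all its vertices of degree $3$ are.
\end{definition}

\begin{theorem}[Spiridonov]\label{main3}
Choose an order on each balanced tree $\T\in\mathbf T_g$. The resulting classes $\A_\T$ are a basis of $\cP_g$, and $\rk\cP_g=(g-2)!$.
\end{theorem}

These are Theorems 1.3, 1.5 and 1.9 of \cite{Sp}; we use the numbering of the arXiv version.

The main difficulty is to show that different $\K_g$-orbits of handle systems contribute injectively and independently to $\HH_{2g-3}(\K_g)$. As in \cite{Gai,Sp}, we use the complex of cycles of \cite{BBM}, for a generic homology class, to pass to the stabilizer of $g$ nonseparating curves. This is our only input beyond the textbooks \cite{Brown,Primer}. As in \cite{Sp}, we then cut along these curves and face a problem on a sphere with $2g$ punctures.

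In \cite[Section 5]{Sp} this problem is solved by constructing a new complex, proving it contractible by surgery, computing its cell stabilizers, and bounding their dimensions by an inequality for planar graphs. We replace all of this by Lemma \ref{key}. The point is to state the required injectivity for \emph{arbitrary coefficient modules}. In that form it can be proved by forgetting one puncture at a time. The argument treats all orbits at once, so it needs neither the separation of symplectic splittings in \cite[Section 4]{Sp} nor a further step with the Johnson homomorphism. Forgetting punctures also replaces the computation with Arnold's cohomology ring and determinants in \cite[Section 3]{Sp}.

The tools are classical. Induction on the number of punctures goes back to Fadell and Neuwirth \cite{FN} and Arnold \cite{Arnold}; see Cohen and Suciu \cite{CS} for twisted coefficients. The Birman sequence is combined with the Hochschild--Serre spectral sequence to study the top homology of Torelli groups in \cite{BBM,Sp3}. The top homology of a genus zero moduli space, computed in Section \ref{s:trees}, is well known to be a component of the Lie operad twisted by the sign character; see Getzler \cite{Getzler}. The observation that the lantern relation gives the cyclic relations, and the recursive description of balanced trees, are taken from \cite{Sp}. No result of \cite{Sp} is assumed below.

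\section{Preliminaries and plan of the proof}

\subsection{Three exact sequences}
For a surface $\Sigma$ with punctures and boundary, $\PMod(\Sigma)$ is the group of mapping classes that fix the boundary pointwise and preserve every puncture and every component. We write $\Sigma_{0,m}$ for the sphere with $m$ punctures and put $\Gamma_m=\PMod(\Sigma_{0,m})$. The group $\Gamma_3$ is trivial. The surfaces in the next two facts have negative Euler characteristic.

\begin{fact}[{Cutting, \cite[Proposition 3.20]{Primer}}]\label{cut}
Let $M$ be a multicurve on $\Sigma$. The subgroup of $\PMod(\Sigma)$ preserving every component of $M$ with its orientation maps to $\PMod(\Sigma\setminus M)$. The kernel is generated by the twists about the components of $M$.
\end{fact}

\begin{fact}[{Capping, \cite[Proposition 3.19]{Primer}}]\label{capping}
If $\Sigma'$ is obtained from $\Sigma$ by gluing a once-punctured disk to a boundary component $\delta$, then there is a central extension
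\[
1\to\langle T_\delta\rangle\to\PMod(\Sigma)\to\PMod(\Sigma')\to1.
\]
\end{fact}

\begin{fact}[{Birman sequence, \cite[Section 4.2]{Primer}}]\label{birman}
For $m\geq3$, forgetting a puncture $q$ gives an exact sequence
\[
1\to F\to\Gamma_{m+1}\to\Gamma_m\to1,\qquad F\cong\pi_1(\Sigma_{0,m},q).
\]
The action of $\Gamma_m$ on $\HH_1(F)=\HH_1(\Sigma_{0,m})$ is the natural one, hence trivial. If $\gamma$ bounds a disk whose only punctures are $p$ and $q$, then $T_\gamma$ lies in $F$ and is represented by a simple loop around $p$ in this disk.
\end{fact}

Such a loop belongs to a free basis of the free group $F$. Its class $e_p\in\HH_1(F)$ depends only on $p$, and any $m-1$ of the $m$ classes $e_p$ form a basis of $\HH_1(F)$.

\subsection{Top homology of an extension}
The following lemma is standard; compare \cite[Section 2.2]{Sp3}.

\begin{lemma}\label{top}
Let $1\to F\to G\to Q\to1$ be exact, with $\cd F\leq a$ and $\cd Q\leq b$.
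\begin{enumerate}
\item[(a)] We have $\cd G\leq a+b$. For every $G$-module $V$ there is an isomorphism
\[
\HH_{a+b}(G,V)\cong\HH_b(Q,\HH_a(F,V)),
\]
natural with respect to maps of extensions.
\item[(b)] Suppose that $\HH_a(F)$ is free abelian and $Q$ acts trivially on it. Then there is an isomorphism $\HH_{a+b}(G)\cong\HH_a(F)\otimes\HH_b(Q)$ such that
\[
\A(f_1,\dots,f_a,h_1,\dots,h_b)\mapsto\A(f_1,\dots,f_a)\otimes\A(\bar h_1,\dots,\bar h_b)
\]
whenever the elements $f_i\in F$ and $h_j\in G$ all commute. Here $\bar h_j$ is the image of $h_j$ in $Q$.
\item[(c)] The functor $\HH_b(Q,-)$ preserves injections.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound in (a) is \cite[VIII.2.4]{Brown}. The Hochschild--Serre spectral sequence \cite[VII.6]{Brown} is concentrated in the rectangle $[0,b]\times[0,a]$, so $\HH_{a+b}(G,V)=E^2_{b,a}$. This proves (a) and gives the isomorphism in (b). Naturality, applied to the map from the extension $\Z^a\to\Z^{a+b}\to\Z^b$, gives the formula in (b) up to a sign depending only on $a$ and $b$. We absorb this sign into the isomorphism. Part (c) follows from the long exact sequence in homology, since $\HH_{b+1}(Q,-)=0$.
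\end{proof}

In particular, Fact \ref{birman} gives $\cd\Gamma_m\leq m-3$.

\subsection{The stabilizer of a handle system}\label{ss:stab}
Let $Y\subset\Sigma_g$ be the sphere with $g$ holes bounded by $N$. Extension by the identity embeds $\Mod(Y)$ in $\Mod(\Sigma_g)$ by \cite[Theorem 3.18]{Primer}. The next lemma corresponds to \cite[Proposition 2.1]{Sp}. It applies to every handle system, because $\Mod(\Sigma_g)$ permutes them transitively.

\begin{lemma}\label{stab}
We have $\Stab_{\I_g}(N)=\Stab_{\K_g}(N)=\Mod(Y)$.
\end{lemma}

\begin{proof}
The group $\Mod(Y)$ is generated by twists about curves in $Y$, and these curves separate $\Sigma_g$. So $\Mod(Y)\subseteq\Stab_{\K_g}(N)$. Conversely, let $f\in\Stab_{\I_g}(N)$. It preserves each $\HH_1(X_i)$, hence each $X_i$. It restricts to the trivial mapping class of the interior of $X_i$, because the mapping class group $\SL(2,\Z)$ of a once-punctured torus acts faithfully on homology. Facts \ref{cut} and \ref{capping} now give $f\in\Mod(Y)$.
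\end{proof}

It follows that $\cH_g$ embeds in $\Symp(2g,\Z)$. Its image is $\SL(2,\Z)^{\times g}\rtimes S_g$, since homeomorphisms supported in $X_i$ realize the $i$th factor and every permutation of the tori is realized by a homeomorphism.

\subsection{Deduction of Theorems \ref{main1}, \ref{main2} and \ref{main3}}
Let $L_m$ be the abelian group generated by the ordered trees in $\mathbf T_m$, with two kinds of relations: reordering multiplies a tree by the sign of the permutation, and every cyclic triple has sum zero. The following proposition is proved in Section \ref{s:trees}.

\begin{prop}\label{propA}
For $\Delta$ as in \eqref{Delta}, the abelian cycle of $\Delta$ in $\HH_{2g-3}(\Stab_{\K_g}(N))$ depends only on the ordered dual tree, and this defines an isomorphism
\[
L_g\cong\HH_{2g-3}(\Stab_{\K_g}(N)).
\]
There are $(g-2)!$ balanced trees, and they form a basis of $L_g$.
\end{prop}

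The second proposition is proved in Sections \ref{s:cycles} and \ref{s:inj}.

\begin{prop}\label{propB}
Let $N_1,\dots,N_r$ be handle systems in distinct $\K_g$-orbits. Then the homomorphism
\[
\bigoplus_{s=1}^r\HH_{2g-3}(\Stab_{\K_g}(N_s))\to\HH_{2g-3}(\K_g)
\]
induced by the inclusions is injective.
\end{prop}

\begin{proof}[Proof of Theorems \ref{main2} and \ref{main3}]
By Proposition \ref{propA}, the group $\HH_{2g-3}(\Stab_{\K_g}(N))\cong L_g$ maps onto $\cP_g$ by $\T\mapsto\A_\T$. By Proposition \ref{propB} with $r=1$, this map is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The map $f\mapsto fN$ induces a bijection from $\G_g/\cH_g$ to the set of $\K_g$-orbits of handle systems. The image of $\HH_{2g-3}(\Stab_{\K_g}(fN))$ in $\HH_{2g-3}(\K_g)$ is $f\cP_g$. These subgroups generate $\A_g$, since every S-multicurve contains a handle system. By Proposition \ref{propB} their sum is direct. Hence
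\[
\A_g=\bigoplus_{f\in\G_g/\cH_g}f\cP_g\cong\Ind_{\cH_g}^{\G_g}\cP_g.\qedhere
\]
\end{proof}

\begin{remark}
Homeomorphisms supported in the tori fix the multicurve \eqref{Delta}, so $\SL(2,\Z)^{\times g}$ acts trivially on $\cP_g$. A permutation $\pi\in S_g$ reorders the $\delta_i$ and relabels the leaves, so $\pi\cdot\A_\T=\sign(\pi)\A_{\pi\T}$.
\end{remark}

\section{Proof of Proposition \ref{propA}}\label{s:trees}

\subsection{Reduction to a punctured sphere}
Capping all boundary components of $Y$ gives a central extension
\[
1\to\Z^g\to\Mod(Y)\to\Gamma_g\to1,
\]
whose kernel has basis $T_{\delta_1},\dots,T_{\delta_g}$. Lemmas \ref{stab} and \ref{top}(b) therefore give an isomorphism
\begin{equation}\label{reduce}
\HH_{2g-3}(\Stab_{\K_g}(N))\cong\HH_{g-3}(\Gamma_g)
\end{equation}
that takes the abelian cycle of $\Delta$ to $\A(T_{\xi_1},\dots,T_{\xi_{g-3}})$.

For an ordered tree $\T\in\mathbf T_m$, choose a pants decomposition $\xi_1,\dots,\xi_{m-3}$ of $\Sigma_{0,m}$ with dual tree $\T$, the leaves corresponding to the punctures. Put
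\[
\alpha_m(\T)=\A(T_{\xi_1},\dots,T_{\xi_{m-3}})\in\HH_{m-3}(\Gamma_m).
\]
Any two choices differ by an element of $\Gamma_m$, constructed one pair of pants at a time. Inner automorphisms act trivially on homology, so $\alpha_m(\T)$ is well defined.

\subsection{Relations}

\begin{lemma}
The map $\alpha_m$ defines a homomorphism $L_m\to\HH_{m-3}(\Gamma_m)$.
\end{lemma}

\begin{proof}
The sign relation is clear. For a cyclic triple, we may assume that the new edge comes last. Realize the common inner edges by curves $\xi_1,\dots,\xi_{m-4}$. The vertex of degree $4$ corresponds to a sphere with four holes or punctures. By the lantern relation \cite[Proposition 5.1]{Primer}, it contains curves $\eta_1,\eta_2,\eta_3$, realizing the three splittings of the vertex, such that $T_{\eta_1}T_{\eta_2}T_{\eta_3}$ is the product of its four boundary twists. Each boundary twist is trivial or equals some $T_{\xi_j}$.

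On the centralizer of $T_{\xi_1},\dots,T_{\xi_{m-4}}$, the map $h\mapsto\A(T_{\xi_1},\dots,T_{\xi_{m-4}},h)$ is a homomorphism, by bilinearity of the cross product. It vanishes on each $T_{\xi_j}$, because an abelian cycle with a repeated entry is zero. Applying it to the lantern relation gives $\alpha_m(\T_1)+\alpha_m(\T_2)+\alpha_m(\T_3)=0$.
\end{proof}

\subsection{Adding a leaf}
For the rest of this section we relabel the root by $*$, so that trees in $\mathbf T_m$ have leaves $1,\dots,m-1,*$. Given an edge $c$ of $\T\in\mathbf T_m$, let $\T^c\in\mathbf T_{m+1}$ be obtained by attaching a new leaf $m$ to the midpoint of $c$. Every tree in $\mathbf T_{m+1}$ equals $\T^c$ for a unique pair $(\T,c)$.

If $c$ is the edge at a leaf $i\neq *$, we write $d_i\T$ for $\T^c$. We order it by putting the new inner edge before those of $\T$. The operation $d_i$ respects reorderings and cyclic triples, so we obtain a homomorphism
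\[
d\colon L_m^{\oplus(m-1)}\to L_{m+1},\qquad(z_1,\dots,z_{m-1})\mapsto\sum_i d_iz_i.
\]

\begin{lemma}\label{iso}
For every $m\geq3$, the maps $\alpha_m$ and $d$ are isomorphisms.
\end{lemma}

\begin{proof}
First we show that $d$ is onto. Let $v$ be the endpoint of $c$ farther from the root. If $v$ is a leaf, then $\T^c$ is in the image of $d$. Otherwise, let $c'$ and $c''$ be the other edges at $v$. Then $\T^c,\T^{c'},\T^{c''}$ is a cyclic triple, coming from the tree in which the new leaf is attached to $v$ itself. So $\T^c=\pm\T^{c'}\pm\T^{c''}$, and surjectivity follows by induction on the number of leaves below $c$.

The map $\alpha_3$ is the identity of $\Z$. Suppose that $\alpha_m$ is an isomorphism. Apply Lemma \ref{top}(b) to the Birman sequence that forgets the puncture $m$, and consider the composite
\[
L_m^{\oplus(m-1)}\xrightarrow{\ d\ }L_{m+1}\xrightarrow{\ \alpha_{m+1}\ }\HH_{m-2}(\Gamma_{m+1})\cong\HH_1(F)\otimes\HH_{m-3}(\Gamma_m).
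\]
In a pants decomposition with dual tree $d_i\T$, the first curve bounds a disk with punctures $i$ and $m$. Once $m$ is forgotten, the other curves form a pants decomposition with dual tree $\T$. Hence the composite is
\[
(z_1,\dots,z_{m-1})\mapsto\sum_i e_i\otimes\alpha_m(z_i).
\]
This is an isomorphism, because $e_1,\dots,e_{m-1}$ is a basis of $\HH_1(F)$. Since $d$ is onto, both $d$ and $\alpha_{m+1}$ are isomorphisms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
The first assertion follows from \eqref{reduce} and Lemma \ref{iso}. For the second, note that the new leaf of $\T^c$ has a larger label than all other nonroot leaves. So it does not affect whether an old vertex is balanced, and the new vertex is balanced exactly when there is only one leaf below $c$. Thus the balanced trees in $\mathbf T_{m+1}$ are the trees $d_i\T$ with $\T$ balanced and $1\leq i\leq m-1$. The only tree in $\mathbf T_3$ is balanced, and $d$ is an isomorphism. By induction, the balanced trees form a basis of $L_m$, and there are $(m-2)!$ of them.
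\end{proof}

\section{The complex of cycles}\label{s:cycles}

Let $0\neq x\in\HH$. A \emph{basic cycle} for $x$ is a formal sum $\sum n_i\beta_i$ representing $x$, where the $n_i$ are positive integers and the $\beta_i$ are disjoint oriented curves with linearly independent homology classes. The basic cycles, up to isotopy, are the vertices of the \emph{complex of cycles} $\B_g(x)$, on which $\K_g$ acts by permuting cells. We need nothing about this complex except the following.

\begin{theorem}[{\cite[Theorem E and Proposition 6.2]{BBM}}]\label{bbm}
The complex $\B_g(x)$ is contractible, and every cell $\sigma$ satisfies $\dim\sigma+\cd\Stab_{\K_g}(\sigma)\leq2g-3$.
\end{theorem}

We recall a consequence, recorded in \cite[Proposition 3.2]{Gai}.

\begin{corollary}\label{vertices}
If $v_1,\dots,v_l$ are basic cycles for $x$ in distinct $\K_g$-orbits, then the map $\bigoplus_j\HH_{2g-3}(\Stab_{\K_g}(v_j))\to\HH_{2g-3}(\K_g)$ is injective.
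\end{corollary}

\begin{proof}
Consider the spectral sequence \cite[VII.7]{Brown}
\[
E^1_{p,q}=\bigoplus_\sigma\HH_q(\Stab_{\K_g}(\sigma),\Z_\sigma)\Rightarrow\HH_{p+q}(\K_g),
\]
where $\sigma$ runs over orbit representatives of $p$-cells and $\Z_\sigma$ is the orientation module. It vanishes for $p+q>2g-3$. So no nonzero differential reaches the position $(0,2g-3)$, and $E^1_{0,2g-3}$ embeds in $\HH_{2g-3}(\K_g)$.
\end{proof}

\section{Proof of Proposition \ref{propB}}\label{s:inj}

\subsection{Spheres with paired punctures}
Let $D_1,\dots,D_g$ be disjoint closed disks in $S^2$, and choose distinct points $p_i,q_i$ in the interior of each $D_i$. Take these points as the punctures of $\Sigma_{0,2g}$, and identify $Y$ with the complement of the interiors of the disks. Extension by the identity gives a homomorphism $\Mod(Y)\to\Gamma_{2g}$.

\begin{lemma}\label{key}
For every $\Gamma_{2g}$-module $V$, the map $\HH_{2g-3}(\Mod(Y),V)\to\HH_{2g-3}(\Gamma_{2g},V)$ is injective.
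\end{lemma}

\begin{proof}
For $0\leq k\leq g$, let $G_k\cong\Gamma_{g+k}$ be the pure mapping class group of the sphere punctured at $p_1,\dots,p_g,q_1,\dots,q_k$. Let $Q_k$ be the pure mapping class group of the subsurface obtained by deleting the interiors of $D_1,\dots,D_k$. We prove by induction on $k$ that
\begin{equation}\label{claim}
\HH_{g+k-3}(Q_k,V)\to\HH_{g+k-3}(G_k,V)
\end{equation}
is injective for every $G_k$-module $V$. The case $k=g$ is the lemma. The case $k=0$ is trivial, since $Q_0=G_0$.

Let $k\geq1$ and $t=T_{\partial D_k}$. Capping $\partial D_k$ with $D_k\setminus\{p_k\}$ and forgetting $q_k$ give the two rows of the diagram
\[
\begin{CD}
1@>>>\langle t\rangle@>>>Q_k@>>>Q_{k-1}@>>>1\\
@.@VVV@VVV@VVV@.\\
1@>>>F@>>>G_k@>>>G_{k-1}@>>>1.
\end{CD}
\]
It commutes, because both routes from $Q_k$ to $G_{k-1}$ are extension by the identity. By Fact \ref{birman}, the image of $t$ is the first element of a free basis $t_1,\dots,t_l$ of $F$. We have
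\[
\HH_1(F,V)=\Bigl\{(u_1,\dots,u_l)\in V^l\ \Big|\ \sum_j(t_j-1)u_j=0\Bigr\},
\]
and $\HH_1(\langle t\rangle,V)=\ker(t-1)$ maps to this group by $u\mapsto(u,0,\dots,0)$. So the natural map of $Q_{k-1}$-modules $\HH_1(\langle t\rangle,V)\to\HH_1(F,V)$ is injective.

Put $b=g+k-4$. The groups $Q_{k-1}$ and $G_{k-1}$ are obtained from $\Gamma_g$ by $k-1$ extensions with free kernels, so they have cohomological dimension at most $b$. By Lemma \ref{top}(a), the map \eqref{claim} is the composite
\[
\HH_b\bigl(Q_{k-1},\HH_1(\langle t\rangle,V)\bigr)\to
\HH_b\bigl(Q_{k-1},\HH_1(F,V)\bigr)\to
\HH_b\bigl(G_{k-1},\HH_1(F,V)\bigr).
\]
The first arrow is injective by Lemma \ref{top}(c). The second is injective by the induction hypothesis for the $G_{k-1}$-module $\HH_1(F,V)$.
\end{proof}

\subsection{Handle systems around a fixed multicurve}
We use Shapiro's lemma in the following form \cite[III.5, III.6 and III.9]{Brown}. For a subgroup $\Lambda\subseteq G$ and a $G$-module $W$, there is an isomorphism
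\begin{equation}\label{shapiro}
\HH_*(\Lambda,W)\cong\HH_*(G,\Z[G/\Lambda]\otimes W),
\end{equation}
natural in $W$. Under it, the map $\HH_*(\Lambda,W)\to\HH_*(G,W)$ is induced by the augmentation $\Z[G/\Lambda]\to\Z$.

Let $B=\beta_1\cup\dots\cup\beta_g$ be an oriented multicurve on $\Sigma_g$ whose components have linearly independent homology classes, and put $K=\Stab_{\K_g}(B)$. Since $K$ acts trivially on $\HH$, it preserves each $\beta_i$ with its orientation. We say that a handle system \emph{surrounds} $B$ if each of its tori contains one component of $B$ in its interior. By Lemma \ref{stab}, the stabilizer in $\K_g$ of such a handle system lies in $K$.

\begin{lemma}\label{fixedB}
If $N_1,\dots,N_r$ surround $B$ and lie in distinct $\K_g$-orbits, then the map $\bigoplus_s\HH_{2g-3}(\Stab_{\K_g}(N_s))\to\HH_{2g-3}(K)$ is injective.
\end{lemma}

\begin{proof}
Identify $\Sigma_g\setminus B$ with $\Sigma_{0,2g}$, where $p_i$ and $q_i$ are the two sides of $\beta_i$. Write $\Gamma=\Gamma_{2g}$ and $n=2g-3$. A product $\prod T_{\beta_i}^{m_i}$ acts on $\HH$ by $y\mapsto y\pm\sum m_i(y\cdot[\beta_i])[\beta_i]$, so it lies in $\I_g$ only if all $m_i$ vanish. By Fact \ref{cut}, cutting along $B$ therefore embeds $K$ in $\Gamma$.

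Let $\Omega$ be the set of handle systems surrounding $B$, up to isotopy in $\Sigma_{0,2g}$. They are exactly the boundaries of systems of disjoint disks $D_i\ni p_i,q_i$, so $\Gamma$ acts transitively on $\Omega$. Let $Y_s$ be the sphere with $g$ holes bounded by $N_s$. The interior of a twice-punctured disk has trivial pure mapping class group. So Facts \ref{cut} and \ref{capping} and Lemma \ref{stab} give
\[
\Stab_\Gamma(N_s)=\Mod(Y_s)=\Stab_{\K_g}(N_s)\subseteq K.
\]

The $N_s$ lie in distinct $K$-orbits of $\Omega$. By \eqref{shapiro}, the map in the lemma is thus the restriction to a direct summand of the map $\HH_n(K,\Z[\Omega])\to\HH_n(K)$ induced by the augmentation. Put $V=\Z[\Gamma/K]$. Applying \eqref{shapiro} to the subgroups $K$ and $\Mod(Y_1)$ of $\Gamma$, we get a commutative diagram
\[
\begin{CD}
\HH_n(K,\Z[\Omega])@>{\cong}>>\HH_n(\Gamma,V\otimes\Z[\Omega])@<{\cong}<<\HH_n(\Mod(Y_1),V)\\
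@VVV@VVV@VVV\\
\HH_n(K)@>{\cong}>>\HH_n(\Gamma,V)@=\HH_n(\Gamma,V).
\end{CD}
\]
The right vertical arrow is injective by Lemma \ref{key}, hence so is the left one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
Let $X_{s,1},\dots,X_{s,g}$ be the tori of $N_s$, so that $\HH=\bigoplus_i\HH_1(X_{s,i})$ for each $s$. Choose $x\in\HH$ whose components in all these decompositions are nonzero. This is possible because $\HH$ is not a finite union of subgroups of rank $2g-2$. The component of $x$ in $\HH_1(X_{s,i})$ equals $n_{s,i}[\beta_{s,i}]$ for some integer $n_{s,i}>0$ and some oriented simple closed curve $\beta_{s,i}$ in the interior of $X_{s,i}$. Then $v_s=\sum_in_{s,i}\beta_{s,i}$ is a basic cycle for $x$. Its support $B_s$ is surrounded by $N_s$, and $\Stab_{\K_g}(v_s)=\Stab_{\K_g}(B_s)$.

Inner automorphisms act trivially on $\HH_*(\K_g)$, so we are free to move each pair $(N_s,v_s)$ by an element of $\K_g$. We may therefore assume that any two of the $v_s$ either coincide or lie in different $\K_g$-orbits. Our map then factors as
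\[
\bigoplus_v\ \bigoplus_{s:\,v_s=v}\HH_{2g-3}(\Stab_{\K_g}(N_s))\to
\bigoplus_v\HH_{2g-3}(\Stab_{\K_g}(v))\to\HH_{2g-3}(\K_g),
\]
where $v$ runs over the distinct cycles among the $v_s$. The first arrow is injective by Lemma \ref{fixedB}, and the second by Corollary \ref{vertices}.
\end{proof}

\end{document}
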